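# Crossover and accelerated diffusion in a random walk driven by a single weakly chaotic orbit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a random walk whose flight probability follows one orbit of the Aizawa map with parameter $3/2\le B\le2$. Renewal theory predicts a mean square displacement proportional to $\tau^{3-\alpha}$ at lag $\tau$, where $\alpha=1/(B-1)\in(1,2)$. We prove that, on a single orbit of length $T$, this law ends at a lag of order $T^{1/\alpha}$. Beyond that lag, the ensemble average of the time-averaged mean square displacement (ETMSD) grows linearly, with a random diffusion coefficient that obeys a one-sided stable law. Both regimes follow from one formula, which gives the ETMSD in terms of the laminar lengths of the orbit, uniformly for $1\ll\tau\ll T$. We also obtain the crossover distribution, the logarithmic laws at $B=3/2$ and $B=2$, and a necessary and sufficient condition for almost sure self-averaging. At lags proportional to $T$, we identify the random nonmonotonic curve that describes accelerated diffusion. The proofs apply to the deterministic map itself.

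## I. Introduction

Kim, Naruse, Aono, Hori, and Akimoto [1] introduced a random walk whose flight probability is read from a time series, in order to characterize chaotic oscillations in a quantum-dot network. For one fixed weakly chaotic series, they observed large nonmonotonic changes of the ETMSD and called them accelerated diffusion. For the Aizawa map [2], they obtained the exponents $1$, $3-\alpha$, and $2$ from a renewal model, in line with the theory of Lévy walks [3]. That calculation averages over realizations of the bias, whereas the ETMSD is defined for one realization.

The closest results concern time averages of Lévy walks. Godec and Metzler [4] and Froemberg and Barkai [5] computed the mean of the time-averaged square displacement, which is also its limit at fixed lag for $1<\alpha<2$. Albers and Radons [6] obtained the mean and the ergodicity-breaking parameter for generalized Lévy walks; see also [7]. Godec and Metzler found numerically that individual trajectories have widely scattered apparent exponents even when $\tau\ll T$. For Lévy flights, linear growth with a stable coefficient is known [5,8]. The scale $T^{1/\alpha}$ also appears in the work of Hsieh, Hurvich, and Soulier [9] on Fourier coefficients of renewal-reward processes.

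To our knowledge, these studies do not give the limit law of the single-trajectory curve when the lag grows with $T$, even for the Lévy walk. We determine that law for the deterministic map, and our proofs cover the Lévy walk as well.

Section II defines the model, and Section III states the results. Section IV proves them by an exact comparison with a Lévy walk. Section V discusses their consequences and scope.

## II. Methods

The Aizawa map is $S(t+1)=f(S(t))$, where

$$
f(S)=\begin{cases}S+2^{B-1}S^B&(0\le S\le 1/2),\\ S-2^{B-1}(1-S)^B&(1/2<S\le1).\end{cases}
$$

We assume $3/2\le B\le2$, so that $1\le\alpha\le2$. The initial value $S(1)$ is uniform on $[0,1]$, and $\mathbb P$ and $\mathbb E$ refer to this choice.

Given the orbit, the flights $X(t)=\pm1$ are independent, and $X(t)=-1$ with probability $S(t)$. Their average, denoted by $\langle\cdots\rangle$, is $v_t=1-2S(t)$. With $x(t)=X(1)+\dots+X(t)$, the ETMSD is

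$$
\mathcal E(\tau,T)=\frac1{T-\tau+1}\sum_{t=0}^{T-\tau}\big\langle (x(t+\tau)-x(t))^2\big\rangle .
$$

This is the definition in [1] with the time origin shifted by one step. The orbit is not averaged. By independence of the flights,

$$
0\le \mathcal E(\tau,T)-\frac{Q(\tau,T)}{T-\tau+1}\le\tau,\qquad 
Q(\tau,T)=\sum_{t=0}^{T-\tau}(v_{t+1}+\dots+v_{t+\tau})^2. \tag{1}
$$

We also consider the *centered bias*. Here $v_t$ is replaced by $\beta(v_t-\bar v)$, where $\bar v=T^{-1}\sum_{t\le T}v_t$. The factor $\beta\ge1/3$ may depend on the orbit and on $T$, provided that the new means lie in $[-1,1]$. The choice $\beta=1/2$ is always allowed. The preprocessing in [1] corresponds to $\beta=1/(6\sigma_S)$, where $\sigma_S\le1/2$ is the standard deviation of the series. We write $\mathcal E^\circ$ for the resulting ETMSD divided by $\beta^2$.

A *laminar phase* is a maximal time interval during which the orbit stays on one side of $1/2$. Let $L_1,L_2,\dots$ be the lengths of the phases completed by time $T$. For $\alpha>1$, we show below that phases longer than $x$ occur with a long-run frequency asymptotic to $Ax^{-\alpha}$, for some $A>0$. The crossover lag is

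$$
\tau_c=(AT)^{1/\alpha}\quad(\alpha>1),\qquad \tau_c=T/\ln T\quad(\alpha=1).
$$

Writing $x\wedge\tau=\min(x,\tau)$, we define the symmetric kernel

$$
g(x,\tau)=x\tau(x\wedge\tau)-\tfrac13(x\wedge\tau)^3 .
$$

The statement "$F\simeq F'$ for $a\ll\tau\ll a'$" has the following meaning. For all deterministic $\tau_\pm(T)$ with $\tau_-/a\to\infty$ and $\tau_+/a'\to0$,

$$
\sup_{\tau_-\le\tau\le\tau_+}|F/F'-1|\to0\quad\text{in probability as }T\to\infty .
$$

Convergence in distribution is denoted by $\Rightarrow$.

## III. Main Results

The sojourn-time histogram of an orbit determines its ETMSD to leading order.

**Theorem 1.** For $3/2\le B\le2$,

$$
\mathcal E(\tau,T)\simeq\frac1T\sum_j g(L_j,\tau)\qquad(1\ll\tau\ll T).
$$

To describe the right-hand side, let $\xi_1>\xi_2>\cdots$ be a Poisson process on $(0,\infty)$ with a mean number $x^{-\alpha}$ of points above $x$.

**Theorem 2.**

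(a) For $3/2<B<2$ and $1\ll\tau\ll\tau_c$,

$$
\mathcal E(\tau,T)\simeq K\tau^{3-\alpha},\qquad K=\frac{2A}{(\alpha-1)(2-\alpha)(3-\alpha)} .
$$

(b) For $B=2$ and $1\ll\tau\ll\tau_c$,

$$
\mathcal E(\tau,T)\simeq\tau^2\,\frac{\ln(\tau_c/\tau)}{\ln T}.
$$

(c) For $3/2<B\le2$, jointly for finitely many $s>0$,

$$
\frac{T}{\tau_c^3}\,\mathcal E(\lfloor s\tau_c\rfloor,T)\Rightarrow\sum_i g(\xi_i,s).
$$

(d) For $3/2<B\le2$ and $\tau_c\ll\tau\ll T$,

$$
\mathcal E(\tau,T)\simeq2D_T\,\tau,\qquad D_T=\frac1{2T}\sum_jL_j^2,\qquad \frac{2TD_T}{\tau_c^2}\Rightarrow\sum_i\xi_i^2 .
$$

The limit is one-sided stable, with Laplace transform $\exp[-\Gamma(1-\alpha/2)\lambda^{\alpha/2}]$.

(e) For $B=3/2$ and $1\ll\tau\ll T$,

$$
\mathcal E(\tau,T)\simeq2A\,\tau\ln\big(\tau\wedge\sqrt T\big).
$$

The expression in (a) is the known stationary Lévy-walk law [4,5]. Parts (c) and (d) show that its stated range is sharp. In regime (d), the ETMSD of a typical orbit is smaller than $K\tau^{3-\alpha}$ by a factor of order $(\tau_c/\tau)^{2-\alpha}$.

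If one orbit is followed for all $T$, the law in (a) requires somewhat shorter lags.

**Theorem 3.** Let $3/2<B<2$. Let $\varphi$ be nondecreasing, with $1\le\varphi(T)\le T^\eta$ for large $T$ and some $\eta<1/\alpha$. Put $\tau_T=\lfloor T^{1/\alpha}/\varphi(T)\rfloor$. If

$$
\sum_T\frac1{T\,\varphi(T)^{\alpha(\alpha-1)}}<\infty, \tag{2}
$$

then $\mathcal E(\tau_T,T)/(K\tau_T^{3-\alpha})\to1$ for almost every $S(1)$. If the series diverges, the upper limit of this ratio is infinite for almost every $S(1)$.

For example, with $\varphi(T)=(\ln T)^\gamma$, almost sure convergence holds exactly when $\gamma>(B-1)^2/(2-B)$.

Finally, let $Z$ be the symmetric $\alpha$-stable Lévy process whose jumps of modulus greater than $x$ occur at rate $x^{-\alpha}$. Put $Z^\circ(s)=Z(s)-sZ(1)$ and

$$
\Psi_Z(\theta)=\frac1{1-\theta}\int_0^{1-\theta}\big(Z(s+\theta)-Z(s)\big)^2ds .
$$

**Theorem 4.** Let $3/2<B\le2$. In the topology of uniform convergence on compact subsets of $0<\theta<1$,

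$$
\tau_c^{-2}\,\mathcal E(\lfloor\theta T\rfloor,T)\Rightarrow\Psi_Z(\theta),\qquad 
\tau_c^{-2}\,\mathcal E^\circ(\lfloor\theta T\rfloor,T)\Rightarrow\Psi_{Z^\circ}(\theta).
$$

Almost surely, $\Psi_{Z^\circ}$ tends to zero at both endpoints and has a positive interior maximum. Moreover, Theorem 1 and Theorem 2(a)–(d) hold for $\mathcal E^\circ$ in this range of $B$.

## IV. Theoretical Results

We cut the orbit into independent words, each containing one dominant laminar phase. We then show that the rest of each word, and the interactions between words, are negligible. Throughout, $C$ denotes a constant independent of $T$, of $\tau$, and of the number of words.

### A. Stochastic model

We use the regeneration method of Zweimüller [10] and Korepanov [11], with the density splitting of Korepanov, Kosloff, and Melbourne [12]. We give the construction because we need it to preserve the symmetry $S\mapsto1-S$.

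Assign the symbol $+$ to $S\le1/2$ and the symbol $-$ to $S>1/2$. Let $h_\pm$ be the corresponding inverse branches of $f$, and put $z_j=h_+^j(1/2)$. Since $z_j^{-1/\alpha}-z_{j-1}^{-1/\alpha}\to(B-1)2^{B-1}$, we have $z_j\sim\frac12(\alpha/j)^\alpha$. Concavity of $h_+^j$ gives

$$
(h_+^j)'\le\frac{z_j-z_{j+1}}{z_0-z_1}\quad\text{on }[1/2,1]. \tag{3}
$$

A *letter* $a$ of sign $\sigma$ and size $d\ge1$ consists of $d$ symbols $\sigma$ followed by one symbol $-\sigma$. Its inverse branch is $h_a=h_\sigma^d\circ h_{-\sigma}$. The images of these branches are the intervals $[z_d,z_{d-1}]$ and their reflections, which partition $[0,1]$ up to a null set. Also, $h_a'\le\zeta:=h_+'(1/2)<1$.

For $\sigma=+$,

$$
\ln h_a'=\ln h_-'-\sum_{j=1}^d\ln f'\circ h_+^j\circ h_- .
$$

The first term is $(B-1)$-Hölder. By (3), the sum has Lipschitz constant at most

$$
C\sum_jz_j^{B-2}(z_j-z_{j+1})\le C\int_0^{1/2}z^{B-2}dz<\infty .
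$$

By symmetry, all the functions $\ln h_a'$ therefore have a common $(B-1)$-Hölder constant $C_0$.

Let $\mathcal C_R$ be the set of probability densities on $[0,1]$ whose logarithm has $(B-1)$-Hölder constant at most $R$. Such densities lie between $e^{-R}$ and $e^R$. Choose $R$ with $R':=\zeta^{B-1}R+C_0<R$, and then choose $p>0$ with $R'\le R(1-pe^{R'})$. Differentiating $y\mapsto\ln(e^y-p)$ shows that $(\psi-p)/(1-p)\in\mathcal C_R$ for every $\psi\in\mathcal C_{R'}$.

Now read the orbit one letter at a time. Suppose that the current point has conditional density $\psi\in\mathcal C_R$. Given the next letter $a$, the point $y$ following that letter has density $\psi_a\propto(\psi\circ h_a)h_a'$, which belongs to $\mathcal C_{R'}$. Using an auxiliary coin, end the current *word* with probability $p/\psi_a(y)$.

Given all letters read so far and all previous coins, the word ends with probability exactly $p$, and in that case $y$ is uniform. Otherwise, $y$ has density $(\psi_a-p)/(1-p)\in\mathcal C_R$, and we continue. Thus the words are independent and identically distributed, and each has a geometric number $M$ of letters. The coins do not change the orbit.

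Let word $k$ occupy the time interval $J_k=(t_{k-1},t_k]$, of length $\ell_k$. Let $\Lambda_k$ and $\epsilon_k$ be the size and sign of its first letter of maximal size. Multiplying every symbol of the word by $\epsilon_k$ gives an *unsigned word*. The construction commutes with reflection. Hence the $\epsilon_k$ are independent fair signs, independent of the $\sigma$-field $\mathcal G$ generated by the unsigned words.

Define

$$
u_t=\epsilon_k\quad(t\in J_k),\qquad r_t=v_t-u_t,\qquad \rho_k=2(\ell_k-\Lambda_k)+2\sum_{0\le j<\Lambda_k}z_j .
$$

Then $u$ is exactly the velocity of a Lévy walk. At the $\Lambda_k$ sites of the dominant run, $|r_t|$ is bounded by $2z_{\Lambda_k-1},\dots,2z_0$, and elsewhere $|r_t|\le2$. These bounds are $\mathcal G$-measurable, and their sum over $J_k$ is $\rho_k$.

**Lemma 1.** There is $c>0$ such that $\mathbb P(\ell>x)\sim cx^{-\alpha}$. Moreover, $\mathbb E\rho^{2-\kappa}<\infty$, where $\kappa=0$ for $\alpha>1$ and $\kappa=1/4$ for $\alpha=1$.

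*Proof.* Given the past, the next letter has size greater than $j$ with probability $\int_0^{z_j}\psi+\int_{1-z_j}^1\psi$. This is at most $2e^Rz_j$, and it is asymptotic to $(\psi(0)+\psi(1))z_j$. By dominated convergence, the mean number of letters of size greater than $x$ in a word is asymptotic to $cx^{-\alpha}$, with $0<c<\infty$.

The mean number of pairs of such letters is at most $Cx^{-2\alpha}\sum_{i<j}(1-p)^{j-1}$. Hence $\mathbb P(\Lambda>x)\sim cx^{-\alpha}$, and the second largest size $\Lambda'$ (zero if $M=1$) has tail $O(x^{-2\alpha})$. Since $\ell-\Lambda\le M(1+\Lambda')$, Hölder's inequality shows that $\ell-\Lambda$ has all moments of order below $2\alpha$. Both claims follow, because $\sum_{j<\Lambda}z_j\le C(1+\ln\Lambda)$. ∎

Each letter of size $d$ ends a laminar phase of length $d$ or $d+1$, and every other phase has length one. For $\alpha>1$, the law of large numbers therefore gives the frequency asserted in Section II, with $A=c/\mu$ and $\mu=\mathbb E\ell$.

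### B. Random walk framework

For a finitely supported sequence $y$, put

$$
\|y\|_\tau^2=\sum_{t\in\mathbb Z}(y_{t+1}+\dots+y_{t+\tau})^2=\sum_{s,s'}y_sy_{s'}(\tau-|s-s'|)_+ .
$$

This defines a norm, which is subadditive in $\tau$. The indicator of $L$ consecutive sites has squared norm $g(L,\tau)+(L\wedge\tau)/3$.

Direct differentiation shows that $g(x,\tau)/x$ is nondecreasing in $x$ and $g(x,\tau)/x^2$ is nonincreasing. By symmetry, the same statements hold in $\tau$. Also,

$$
\tfrac23x\tau(x\wedge\tau)\le g(x,\tau)\le x\tau(x\wedge\tau),\qquad \partial_xg=\tau^2-(\tau-x)_+^2\in[0,\tau^2]. \tag{4}
$$

For a deterministic finite interval $I$ of word indices, let $y^I$ equal $y$ on $\bigcup_{k\in I}J_k$ and zero elsewhere. Put

$$
G_I(\tau)=\sum_{k\in I}g(\ell_k,\tau),\qquad \Pi_I=\sum_{k\in I}\rho_k^{2-\kappa}.
$$

By (4), $\sum_{k\in I}g(\rho_k,\tau)\le\tau^{1+\kappa}\Pi_I$.

**Lemma 2.** For every $\lambda>0$,

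$$
\mathbb P\Big(\|r^I\|_\tau^2>\lambda\,\Pi_I\,\tau^{1+\kappa}(\ln2\tau)^{2/3}\text{ for some }\tau\ge1\Big)\le C\lambda^{-2}.
$$

*Proof.* Condition on $\mathcal G$. Let $e^k_s\le4$ be the largest possible change of $r_s^I$ when $\epsilon_k$ is reversed. The point $S(s)$ is determined by the symbols from time $s$ onward, so $e_s^k=0$ for $s>t_k$. The sum of $e_s^k$ over $J_k$ is at most $2\rho_k$.

Suppose that $s$ precedes $J_k$, lies $j$ steps before the end of its letter, and is separated from $J_k$ by $i$ further letters. Then (3) gives $e_s^k\le C\zeta^i(z_j-z_{j+1})$. Consequently, $\sum_se_s^k$ is at most $C\rho_k$ for $k\in I$, is at most $C\zeta^{k-\max I}$ for $k>\max I$, and vanishes for $k<\min I$.

Every sequence satisfies $\|y\|_\tau^2\le\tau\big(\sum|y_s|\big)\min\big(\sum|y_s|,\ \tau\max|y_s|\big)$. Hence

$$
\sum_k\|e^k\|_\tau^2\le C\tau^{1+\kappa}\Pi_I .
$$

Reversing all signs reverses $r$, so each window sum of $r^I$ has conditional mean zero. Its martingale increment associated with $\epsilon_k$ is bounded by the same window sum of $e^k$. By the Azuma–Hoeffding inequality, its conditional fourth moment is at most $C[\sum_k(e^k_{t+1}+\dots+e^k_{t+\tau})^2]^2$. Minkowski's inequality now gives

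$$
\mathbb E\big[\|r^I\|_\tau^4\mid\mathcal G\big]\le C(\tau^{1+\kappa}\Pi_I)^2 .
$$

At $\tau=2^i$, the event in the lemma therefore has probability at most $C\lambda^{-2}(i+1)^{-4/3}$, which is summable in $i$. The bound $\|r^I\|_\tau\le\sum_{2^i\le\tau}\|r^I\|_{2^i}$ extends the estimate to all lags, with a different constant. ∎

For the Lévy walk, write

$$
\|u^I\|_\tau^2=G_I(\tau)+\tfrac13\sum_{k\in I}(\ell_k\wedge\tau)+W_I(\tau), \tag{5}
$$

where $W_I$ collects the products between different words. Define

$$
m(x)=\mathbb E(\ell\wedge x)^2,\qquad U(\tau)=\sum_{k\ge0}\mathbb P(t_k<\tau).
$$

By Lemma 1, $m(x)$ is of order $x^{2-\alpha}$ for $\alpha<2$ and of order $\ln x$ for $\alpha=2$. Also, $m(\lambda x)\le\lambda^2m(x)$ for $\lambda\ge1$. Wald's identity for the variables $\ell_k\wedge\tau$ gives $U(\tau)\le2\tau/\mathbb E(\ell\wedge\tau)$. Thus $U(\tau)\le C\tau$, and $U(\tau)\le C\tau/\ln2\tau$ when $\alpha=1$.

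**Lemma 3.** For $1\le y\le\infty$,

$$
\mathbb E\Big[\max_{\tau'\le\tau}|W_I(\tau')|\;;\ \max_{k\in I}\ell_k\le y\Big]\le2\tau\,m(\tau\wedge y)\sqrt{|I|\,U(\tau)} .
$$

*Proof.* We have $W_I(\tau')=2\sum_{h=1}^{\tau'-1}w_h$, where

$$
w_h=\sum_{i<j\text{ in }I}\epsilon_i\epsilon_j\,\#\{(s,s')\in J_i\times J_j:\ s'-s\le h\}.
$$

For $h<\tau$, the count is at most $(\ell_i\wedge\tau)(\ell_j\wedge\tau)\mathbf 1\{t_{j-1}-t_i<\tau\}$. These three factors are independent. Given $\mathcal G$, the products $\epsilon_i\epsilon_j$ are orthonormal. Therefore

$$
\mathbb E\big[w_h^2\,;\ \max_{k\in I}\ell_k\le y\big]\le|I|\,U(\tau)\,m(\tau\wedge y)^2 .
$$

Apply the Cauchy–Schwarz inequality and sum over $h<\tau$. ∎

### C. Persistence time distribution

Put $b=(cn)^{1/\alpha}$. We use three classical facts about independent variables with $\mathbb P(\ell>x)\sim cx^{-\alpha}$ [13,14].

- **(F1)** The point process $\{\ell_k/b\}_{k\le n}$ converges in distribution to $\{\xi_i\}$ on $(0,\infty]$.
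- **(F2)** For $\alpha<2$, $b^{-1}\sum_{k\le sn}\epsilon_k\ell_k\Rightarrow Z(s)$ in the Skorokhod $J_1$ topology.
- **(F3)** A sum of $n$ independent copies of a positive variable with tail $\sim c/x$ is asymptotic in probability to $cn\ln n$.

Write $G_n=G_{[1,n]}$, and define the deterministic function $H_n(\tau)=n\,\mathbb E\,g(\ell\wedge b,\tau)$. The ratio $H_n/\tau$ is nondecreasing, the ratio $H_n/\tau^2$ is nonincreasing, and

$$
\tfrac23\,n\tau\,m(\tau\wedge b)\le H_n(\tau)\le n\tau\,m(b). \tag{6}
$$

For $\tau\le b$, (4) gives

$$
\frac{H_n(\tau)}n=\int_0^\tau(2x\tau-x^2)\,\mathbb P(\ell>x)\,dx+\tau^2\int_\tau^b\mathbb P(\ell>x)\,dx .
$$

Consequently, uniformly for $1\ll\tau\ll b$,

$$
H_n(\tau)\sim cn\times\begin{cases}2\tau\ln\tau&(\alpha=2),\\[2pt] \dfrac{2\tau^{3-\alpha}}{(\alpha-1)(2-\alpha)(3-\alpha)}&(1<\alpha<2),\\[8pt] \tau^2\ln(b/\tau)&(\alpha=1).\end{cases} \tag{7}
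$$

**Lemma 4.** As $n\to\infty$, the following statements hold for real $\tau\ge1$.

(i) If $\tau_0=o(b)$, then $\sup_{\tau\le\tau_0}|G_n/H_n-1|\to0$ in probability.

(ii) $\sup_\tau H_n/G_n$ is bounded in probability.

(iii) If $|I|=o(n)$, then $\sup_\tau G_I/H_n\to0$ in probability.

*Proof.* Let $N_I(x)=\#\{k\in I:\ell_k>x\}$, so that $G_I=\int_0^\infty N_I\,\partial_xg\,dx$. Put $\Delta_I=\int_0^b|N_I-\mathbb EN_I|\,dx$. Then

$$
\mathbb E\Delta_I\le\int_0^b\sqrt{|I|\,\mathbb P(\ell>x)}\,dx\le C\sqrt{\frac{|I|}n}\;\frac{n\,m(b)}b . \tag{8}
$$

Here $nm(b)/b$ is of order $b$ for $\alpha<2$, and of order $b\ln b$ for $\alpha=2$.

(i) By (F1), $\int_b^\infty N_{[1,n]}\,dx=O_P(b)$. Together with (4) and (8), this gives

$$
\sup_\tau\frac{|G_n-H_n|}{\tau^2}=O_P\Big(\frac{n\,m(b)}b\Big).
$$

We may assume $\tau_0\ge\sqrt b$. By (7), $nm(b)/b=o(H_n(\tau_0)/\tau_0^2)$. Monotonicity of $H_n/\tau^2$ proves (i).

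(ii) Since (i) holds for every $\tau_0=o(b)$, for each $\varepsilon>0$ there is $\delta\in(0,1)$ such that, for large $n$, we have $G_n\ge H_n/2$ on $[1,\delta b]$ with probability at least $1-\varepsilon$. On that event, for $\tau\ge\delta b$,

$$
\frac{G_n(\tau)}\tau\ge\frac{G_n(\delta b)}{\delta b}\ge\frac{n\,m(\delta b)}3\ge\frac{\delta^2}3\,\frac{H_n(\tau)}\tau .
$$

(iii) With probability tending to one, $\ell_k\le b$ for all $k\in I$. On that event, for $\tau\le b$, we have $G_I\le(|I|/n)H_n+\tau^2\Delta_I$, while $H_n/\tau^2\ge\frac23nm(b)/b$. Thus (8) applies. For $\tau\ge b$, use (6) and the bound $G_I/\tau\le\sum_{k\in I}(\ell_k\wedge b)^2$, whose right-hand side has mean $|I|m(b)$. ∎

### D. Mean square displacement

#### 1. Uniform formula: proof of Theorem 1

Take $n=\lfloor T/\mu\rfloor$ for $\alpha>1$, and $n=\lfloor T/(c\ln T)\rfloor$ for $\alpha=1$. Then $b\sim\tau_c$. By the law of large numbers or (F3),

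$$
t_{\lfloor sn\rfloor}/T\to s\quad\text{in probability, for each }s>0. \tag{9}
$$

Fix $\tau_-\to\infty$ and $\tau_+=o(T)$. Enlarging $\tau_+$, we assume $\tau_+\ge\max(b,\sqrt T)$. All estimates in this proof are uniform on $[\tau_-,\tau_+]$.

We first show that, for $|I|\le2n$,

$$
\|v^I\|_\tau=\sqrt{G_I(\tau)}+o_P\big(\sqrt{H_n(\tau)}\big). \tag{10}
$$

We have $\Pi_I=O_P(n)$ and $\tau^\kappa(\ln2\tau)^{2/3}=o(m(\tau\wedge b))$. By Lemma 2 and (6), both $\|r^I\|_\tau^2$ and the middle term of (5) are $o_P(H_n)$.

Next fix $\lambda\ge1$, and apply Lemma 3 with $y=\lambda b$ to each dyadic range of lags. This gives

$$
\mathbb E\Big[\sup_{\tau\le\tau_+}\frac{|W_I|}{H_n}\;;\ \max_{k\in I}\ell_k\le\lambda b\Big]\le C\lambda^2\sum_{2^i\le2\tau_+}\sqrt{\frac{U(2^i)}n}\le C\lambda^2\sqrt{\frac{\tau_+}T}.
$$

The excluded event has probability at most $C\lambda^{-\alpha}$. Letting $T\to\infty$ and then $\lambda\to\infty$ proves (10).

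By (9), there are deterministic $n_-\le n\le n_+$ with $n_\pm\sim n$ such that $t_{n_-}\le T\le t_{n_+}$ with probability tending to one. Likewise, we can choose an initial segment $I_1$ and a final segment $I_2$ of $[1,n_-]$, each consisting of $o(n)$ words, whose durations exceed $\tau_+$ with probability tending to one. On these events,

$$
\|v^{[1,n_-]}\|_\tau^2-\|v^{I_1}\|_\tau^2-\|v^{I_2}\|_\tau^2\le Q(\tau,T)\le\|v^{[1,n_+]}\|_\tau^2 ,
$$

because the subtracted terms include every window that extends outside $[1,t_{n_-}]$.

Equation (10) and Lemma 4(iii) give $\sqrt Q=\sqrt{G_n}+o_P(\sqrt{H_n})$. Moreover, $T\tau=o(H_n(\tau))$, as follows from (7) at the lag $\tau_-\wedge\sqrt b$ and the monotonicity of $H_n/\tau$. By (1) and Lemma 4(ii),

$$
T\,\mathcal E(\tau,T)\simeq G_n(\tau)\qquad(1\ll\tau\ll T). \tag{11}
$$

It remains to replace words by laminar phases. The phase containing the dominant run of word $k$ has length within $\rho_k$ of $\ell_k$. The other phases ending in $J_k$ have total length at most $\rho_k$. In its first argument, $g$ is superadditive, and $\sqrt g$ is increasing and subadditive. The Euclidean triangle inequality therefore gives

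$$
\bigg|\Big(\sum_{\text{phases ending by }t_{n_\pm}}g(L,\tau)\Big)^{1/2}-\sqrt{G_{n_\pm}}\bigg|^2\le2\sum_{k\le n_\pm}g(\rho_k,\tau)=o_P(H_n).
$$

The sum in Theorem 1 lies between these two sums over phases. Lemma 4 and (11) complete the proof. ∎

#### 2. Crossover: proof of Theorem 2

Parts (a) and (b) follow from (11), Lemma 4(i), and (7), since $cn\sim AT$ and $cn\sim T/\ln T$, respectively.

For (c), homogeneity gives $G_n(sb)/b^3=\sum_{k\le n}g(\ell_k/b,s)$. The terms with $\ell_k>\delta b$ converge by (F1). The remaining terms have total mean at most $snm(\delta b)/b^2\le Cs\delta^{2-\alpha}$, and the same bound holds for the Poisson points below $\delta$. Let $\delta\to0$. Replacing $sb$ by $\lfloor s\tau_c\rfloor$ changes $G_n$ by a factor tending to one, by the monotonicity properties of $g$. Now apply (11).

For (d), the same truncation gives $b^{-2}\sum_{k\le n}\ell_k^2\Rightarrow\sum_i\xi_i^2$. The Laplace transform of the limit is

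$$
\exp\Big[-\int_0^\infty(1-e^{-\lambda x^2})\,\alpha x^{-\alpha-1}dx\Big]=\exp\big[-\Gamma(1-\alpha/2)\lambda^{\alpha/2}\big].
$$

By (F1), the longest of the first $n_+$ words has length $O_P(b)$, and hence so does the longest phase. For $b\ll\tau\ll T$, it follows that $G_n\simeq\tau\sum_{k\le n}\ell_k^2$ and $\sum_jg(L_j,\tau)\simeq\tau\sum_jL_j^2$. Theorem 1 and (11) give (d).

For (e), put $\tau_0=\sqrt T/\ln T$. Lemma 4(i) and (7) cover the lags $\tau\le\tau_0$. For larger lags,

$$
G_n(\tau_0)/\tau_0\le G_n(\tau)/\tau\le\sum_{k\le n}\ell_k^2 .
$$

Both bounds are asymptotic in probability to $cn\ln n\sim AT\ln T$; for the upper bound, apply (F3) to $\ell^2$. In this range, $2\ln(\tau\wedge\sqrt T)\sim\ln T$ uniformly, which proves (e). ∎

#### 3. Almost sure behavior: proof of Theorem 3

Suppose first that (2) holds, so that $\varphi\to\infty$. Put $\Delta_n^*=\int_0^\infty|N_{[1,n]}-\mathbb EN_{[1,n]}|\,dx$. Then

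$$
|G_n(\tau)-n\,\mathbb Eg(\ell,\tau)|\le\tau^2\Delta_n^*,\qquad \mathbb P(\Delta_n^*>y)\le Cny^{-\alpha}. \tag{12}
$$

The first bound follows from (4). For the second, we may assume that $ny^{-\alpha}$ is small. Except with probability $Cny^{-\alpha}$, none of the $n$ lengths exceeds $y$, and then the integral over $(y,\infty)$ is at most $Cny^{1-\alpha}\le y/2$. By Minkowski's inequality, the integral over $(0,y)$ has second moment at most $Cny^{2-\alpha}$. Chebyshev's inequality gives (12).

Fix $q>1$, and set

$$
n_j=\lfloor q^j\rfloor,\qquad \tau_j^*=\frac{(2\mu qn_j)^{1/\alpha}}{\varphi(n_j)},\qquad \eta'=\frac{1/\alpha-\eta}2 .
$$

Take $n\in\{n_j,n_{j+1}\}$ and $I=[1,n]$. Each of the following errors is almost surely $o(n\tau^{3-\alpha})$ as $j\to\infty$, uniformly for $n_j^{\eta'}\le\tau\le\tau_j^*$.

- *The error $\tau^2\Delta_n^*$.* For each $\delta>0$, (12) bounds $\mathbb P(\Delta_n^*>\delta n(\tau_j^*)^{1-\alpha})$ by $C_{\delta,q}\,\varphi(n_j)^{-\alpha(\alpha-1)}$. This is summable by (2) and Cauchy condensation, so the Borel–Cantelli lemma applies.
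- *The remainder $\|r^I\|_\tau^2$.* Use Lemma 2 with $\lambda=j$, and note that $\Pi_I=O(n)$ almost surely.
- *The cross term $W_I$.* Lemma 3 with $y=\infty$, summed over dyadic ranges, bounds the mean of $\sup_{\tau\le\tau_j^*}|W_I|/(n\tau^{3-\alpha})$ by $C(\tau_j^*/n)^{1/2}$. This is summable in $j$.
- *The middle term of (5) and the windows extending outside $[1,t_n]$.* Together they contribute at most $n\tau+2\tau^3$, and $\tau^\alpha/n\to0$.

Thus $Q(\tau,t_n)\sim n\,\mathbb Eg(\ell,\tau)\sim n\mu K\tau^{3-\alpha}$ uniformly in this range. Since $t_n\sim\mu n$ almost surely, the range eventually contains $\tau_T$ whenever $t_{n_j}\le T<t_{n_{j+1}}$. The function $Q$ is nondecreasing in $T$, so by (1) all limit points of $\mathcal E(\tau_T,T)/(K\tau_T^{3-\alpha})$ lie in $[1/q,q]$. Let $q\downarrow1$ along a sequence.

Now suppose that the series diverges. Put $y(T)=T^{1/\alpha}\varphi(T)^{\alpha-1}$, so that $y(T)\sim T\tau_T^{1-\alpha}$. Fix $\lambda\ge4$. By monotonicity, $\sum_ky(2\mu k)^{-\alpha}=\infty$. The second Borel–Cantelli lemma and $t_k\sim\mu k$ show that, almost surely, $\ell_k>\lambda y(t_k)$ for infinitely many $k$.

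For such $k$, take $T=t_k$ and $\tau=\tau_T$. Then $\tau\le\ell_k/4$. Also, $\rho_k=o(\sqrt k)=o(\ell_k)$, because $\mathbb E\rho^2<\infty$. The window sums of $\epsilon_kv$ inside $J_k$ therefore add up to at least $\tau(\ell_k-\tau-\rho_k)\ge\tau\ell_k/2$. There are at most $\ell_k$ such windows, so the Cauchy–Schwarz inequality gives

$$
Q(\tau,T)\ge\tau^2\ell_k/4\ge(\lambda/4-o(1))\,T\tau^{3-\alpha}.
$$

Since $\lambda$ is arbitrary, the upper limit is infinite. ∎

#### 4. Accelerated diffusion: proof of Theorem 4

Use $n$ and $n_\pm$ from the proof of Theorem 1, and put $V(s)=b^{-1}\sum_{t\le sT}v_t$. Stable functional limits for intermittent maps are known [15]. The version we need is

$$
(V,V(1))\Rightarrow(Z,Z(1))\quad\text{in }L^2[0,1]\times\mathbb R, \tag{13}
$$

and it follows quickly from our construction.

Work on the event $t_{n_-}\le T\le t_{n_+}$. The martingale bounds in Lemma 2 show that every partial sum of $r$ up to time $T$ has conditional second moment at most

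$$
C\sum_{k\le n_+}\rho_k^2\le C\,\Pi_{[1,n_+]}^{2/(2-\kappa)}=o_P(b^2).
$$

We may therefore replace $v$ by $u$. Next replace each flight of $u$ by a jump $\epsilon_k\ell_k$ at time $t_k$. The squared $L^2$ error is at most $\sum_{k\le n_+}\ell_k^3/(Tb^2)=O_P(b/T)$. The error at $s=1$ is at most $\max_{n_-<k\le n_+}\ell_k/b=o_P(1)$.

By (9) and monotonicity, the number of words completed by time $sT$, divided by $n$, tends to $s$ uniformly in probability. Under a Skorokhod representation, (F2) then gives bounded convergence of the jump process at all continuity points of $Z$. These include $s=1$ almost surely, which proves (13).

The map $Z\mapsto\Psi_Z$ is continuous from $L^2[0,1]$ to the continuous functions on $(0,1)$ with locally uniform convergence. By (1),

$$
\mathcal E(\tau,T)=b^2\,\Psi_V(\tau/T)\,(1+O(1/T))+O(T)
$$

when $\tau/T$ stays in a compact subset of $(0,1)$. Since $T=o(b^2)$, the first limit follows. Centering replaces $V(s)$ by $V(s)-(\lfloor sT\rfloor/T)V(1)$, which gives the second.

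Continuity of translations in $L^2$ gives $\Psi_{Z^\circ}(0+)=0$. Almost surely, $Z^\circ$ is continuous and equal to zero at both $0$ and $1$, so $\Psi_{Z^\circ}(1-)=0$. Because $Z^\circ$ is not constant, $\Psi_{Z^\circ}$ is not identically zero. It therefore has a positive interior maximum.

Finally, by (13), centering changes $\sqrt Q$ by at most $\sqrt T\,\tau|\bar v|=O_P(\tau b/\sqrt T)$. For $\tau\le\tau_+$, (6) gives $H_n(\tau)/\tau^2\ge H_n(\tau_+)/\tau_+^2\ge b^2/(C\tau_+)$. The change is thus $o_P(\sqrt{H_n})$ uniformly. The error in (1) is at most $9\tau$ for $\mathcal E^\circ$. Hence (11) and its consequences hold for $\mathcal E^\circ$. ∎

## V. Discussion

For $3/2<B<2$, one orbit shows three ranges of lags. Below $\tau_c$, the ETMSD is superdiffusive and reproducible. Between $\tau_c$ and $T$, it is linear, and its slope is set by the longest laminar phases. At lags proportional to $T$, it follows a random curve. For the values $B=1.7$ and $T=10^6$ that appear in [1], $T^{1/\alpha}$ is about $1.6\times10^4$. The loss of the exponent $1.57$ on a single orbit is therefore expected well before the lag approaches the length of the record.

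The results also locate accelerated diffusion. By Theorem 1, $\mathcal E/\tau$ is nondecreasing up to a factor $1+o_P(1)$ throughout $1\ll\tau\ll T$, so a large relative drop cannot occur there. By Theorem 4, a centered bias produces a rise and fall at lags of order $T$. Its height is of order $\tau_c^2$, far above the order $T$ of an unbiased walk.

Setting $r=0$ proves Theorems 1–4 for a Lévy walk with independent fair directions and integer flight times with tail $\sim cx^{-\alpha}$, with flights in place of laminar phases. Theorem 2(c) then gives a limit law for the trajectory-to-trajectory scatter of the kind observed in [4].

We have not treated the normally diffusive range $B<3/2$ or the ballistic range $B>2$. Our theorems also do not apply directly to the quantum-dot data of [1], whose sojourn times follow a power law only over a limited range. The formula in Theorem 1 has no fitted parameter and could be tested on those data.
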